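\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{xxthm}{Theorem}
\renewcommand{\thexxthm}{\Alph{xxthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\hofibre}{hofibre}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\colim}{colim}

\title[Homogeneous functors in $C_2$-equivariant orthogonal calculus]
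{A short proof of the classification theorem in $C_2$-equivariant orthogonal calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Yavuz's classification of
$(p,q)$-homogeneous functors by genuine $C_2$-spectra with an action of
$O(p,q)$. The proof needs neither the equivariant Freudenthal suspension
theorem nor the theorem that polynomial approximations are polynomial. Their
place is taken by the bar construction and by an induction over a finite cell
structure. The spectra need not be bounded below, and the argument extends the
classification from $p,q\geq 1$ to all $(p,q)\neq(0,0)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
A polynomial of degree $n$ with no terms of lower degree can be recovered from
its $n$-th derivative: one multiplies by $x^n$ and divides by $n!$. The
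orthogonal calculus of Weiss \cite{Wei95} has a counterpart of this fact for
functors from inner product spaces to pointed spaces. The $n$-th derivative of
an $n$-homogeneous functor is a spectrum with an action of $O(n)$, and the
functor is recovered by smashing with $S^{nV}$, taking homotopy orbits and
applying $\Omega^\infty$. Barnes and Oman \cite{BO13} expressed this
classification as a zig-zag of Quillen equivalences.

Yavuz \cite{Yav24,Yav25} developed a calculus for functors from
$C_2$-representations to pointed $C_2$-spaces. Its degrees are the
representations $\R^{p,q}$, made of $p$ trivial and $q$ sign representations,
and its derivatives carry an action of $O(p,q)=O(\R^{p,q})$, on which $C_2$
acts by conjugation. Bhattacharya and Hu \cite{BH24} have constructed a calculus
for all finite groups. They classify its layers in degrees which are sums of
one-dimensional representations, assuming that the derivative is bounded below.

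\subsection{The classification}
We prove the following theorem. For $p,q\geq1$ it is the main theorem of
Yavuz's thesis \cite[Theorem A]{Yav24}. All terms are defined below.

\begin{xxthm}[Theorem \ref{thm:main}]\label{thm:A}
Let $(p,q)\neq(0,0)$. For every genuine $C_2$-spectrum $\Theta$ with an action
of $O(p,q)$, the functor
\[
F_\Theta\colon V\mapsto
\Omega^\infty\bigl[(S^{\R^{p,q}\otimes V}\wedge\Theta)_{hO(p,q)}\bigr]
\]
is $(p,q)$-homogeneous. Every $(p,q)$-homogeneous functor $F$ is objectwise
weakly equivalent to $F_{\Theta_F}$, where $\Theta_F$ is the spectrum associated
to the $(p,q)$-th derivative of $F$.
\end{xxthm}

We also obtain the equivalence of homotopy theories which is presented by a
zig-zag of Quillen equivalences in \cite[Theorem B]{Yav24}.

\begin{xxthm}[Corollary \ref{cor:equivalence}]\label{thm:B}
For $(p,q)\neq(0,0)$, the constructions $\Theta\mapsto F_\Theta$ and
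$F\mapsto\Theta_F$ are inverse equivalences between the $\infty$-categories of
genuine $C_2$-spectra with an action of $O(p,q)$ and of $(p,q)$-homogeneous
functors.
\end{xxthm}

The proof in \cite{Yav24,Yav25} rests on four substantial pieces of theory:
\begin{itemize}
\item an equivariant form of Weiss' erratum \cite{Wei98}, which estimates the
connectivity of homotopy limits by counting dimensions in flag manifolds, and
shows that polynomial approximations are polynomial;
\item the theorem that a strongly polynomial functor is strongly polynomial in
all higher degrees;
\item the equivariant Freudenthal suspension theorem, which is used to move
$\Omega^\infty$ past homotopy orbits;
\item polynomial, homogeneous and stable model structures, obtained by Bousfield
localisation.
\end{itemize}
We use none of these, and we quote no result from any version of functor
calculus. (The first two are still wanted for constructing the tower of a
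functor, which is not our subject.)

The central step is Proposition \ref{prop:orbits}. The bar construction writes
homotopy orbits as a colimit of functors which have the structure maps of a
spectrum. Maps into a polynomial functor cannot distinguish such a functor from
its stabilisation, because the derivative of a polynomial functor is an
$\Omega$-spectrum. Finally, $\Omega^\infty$ commutes with the colimit as soon as
the spectra involved are connective. No range of connectivity has to be
computed. Two further estimates in \cite{Yav24} and arguments about path
components are avoided as follows. The functor $F_\Theta$ is reduced because of
an explicit null-homotopy (Proposition \ref{prop:models}), and the
$\Omega$-spectrum property comes from comparing two fibrations over one base
(Proposition \ref{prop:omega}).

The overall plan, which is to compare $F$ with the homotopy orbits of its
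derivative and to test the comparison on derivatives, is due to Weiss. We say at
each step which of his arguments, or those of Barnes and Oman, we adapt. Two
recent non-equivariant treatments are also related. Barnes, K\k{e}dziorek and
Taggart \cite{BKT25} give a new proof of the classification for
\emph{spectrum-valued} functors, starting from Weiss' approximation theorem. In
that setting there is no $\Omega^\infty$ to deal with. Anel, Biedermann, Finster
and Joyal \cite{ABFJ26} deduce that the layers of the Weiss tower are stable
from their theory of completion towers, with connectivity estimates as input.

\subsection{Future work}
Our arguments add one line at a time to a representation. For groups with
irreducible representations of higher dimension, one would need a substitute for
Lemma \ref{lem:ind} and Proposition \ref{prop:omega}. We do not pursue this here.

\section{Preliminaries}

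In this section we fix notation and list the results of equivariant homotopy
theory on which we rely.

\subsection{Group actions}
We write $G=C_2$ and work with compactly generated weak Hausdorff spaces. A weak
equivalence of $G$-spaces is a $G$-map which is a weak homotopy equivalence on
$H$-fixed points for both subgroups $H\leq G$. Homotopy colimits, and mapping
spaces between functors or spectra, are formed in the $\infty$-category obtained
by inverting the relevant weak equivalences.

A \emph{representation} is a finite-dimensional orthogonal $G$-representation,
and a \emph{line} is a one-dimensional representation. Every representation is a
sum of lines. We abbreviate $Y\otimes V$ to $YV$, and identify it with the space
of linear maps $Y\to V$. The $G$-space of all linear isometries $V\to U$ is
denoted by $\LL(V,U)$. For the whole paper we fix
\[
W=\R^{p,q}\neq0,\qquad n=p+q,\qquad O=O(p,q)=\LL(W,W).
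\]
An $O$-action on a $G$-space means an extension of the $G$-action to
$O\rtimes G$. The space $EO$ is the realisation of $[k]\mapsto O^{k+1}$, with $G$
acting by conjugation. It is $G$-contractible, since $G$ fixes the identity of
$O$. The homotopy orbits $A_{hO}=EO_+\wedge_OA$ are the realisation of the bar
construction $[k]\mapsto O^k_+\wedge A$.

We use Illman's theorem \cite{Ill83}: a compact smooth manifold with a smooth
action of a compact Lie group is a finite equivariant CW complex, with its
boundary as a subcomplex. In particular, $O$ is a finite $G$-CW complex.

\subsection{Equivariant spectra}
A \emph{spectrum} is an orthogonal $G$-spectrum. A \emph{stable equivalence} of
spectra, or of $G$-prespectra indexed on a complete universe, is a map inducing
isomorphisms on $\pi_*^H$ for all $H\leq G$. Let $U_k$ be the sum of $k$ copies
of the regular representation, and put
\[
\Omega^\infty\Psi=\hocolim_k\Omega^{U_k}\Psi(U_k),\qquad
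(\sh^B\Psi)(A)=\Psi(B\oplus A),\qquad (Q\Psi)(B)=\Omega^\infty\sh^B\Psi,
\]
where the homotopy colimit is the mapping telescope. The following facts are
standard.

\begin{enumerate}
\item[(S1)] \cite[III.3, III.4]{MM02} The groups $\pi_*^H$ commute with wedges
and with unions along cofibrations, and take cofibre and fibre sequences to long
exact sequences. The source of a map is stably equivalent, by the canonical map,
to the homotopy fibre of the inclusion of the target into the mapping cone.
Stable equivalences are preserved by smashing with a $G$-CW complex and by
mapping out of a finite one, and are reflected by $S^B\wedge-$. A stable
equivalence of $\Omega$-prespectra is a level equivalence. Spectra have a stable
model structure whose fibrant objects are the $\Omega$-spectra.

\item[(S2)] \cite[Proposition 3.1.25]{Sch18} The maps
$S^B\wedge\Psi\to\sh^B\Psi$, $\Psi\to\Omega^B\sh^B\Psi$ and
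$\Psi\to\Omega^B(S^B\wedge\Psi)$ are stable equivalences. Hence $\Psi\to Q\Psi$
is a stable equivalence to an $\Omega$-spectrum.

\item[(S3)] Finite homotopy limits of spectra, and mapping out of finite $G$-CW
complexes, commute with homotopy colimits. So does the derived fixed point
spectrum $\Psi^H$, and $(\Omega^\infty\Psi)^H\simeq\Omega^\infty(\Psi^H)$.
Non-equivariantly, $\Omega^\infty$ commutes with realisations of connective
spectra \cite[Proposition 1.4.3.9]{Lur17}. Thus, if $\Psi_\bullet$ is a
simplicial spectrum with $\pi_j^H\Psi_k=0$ for all $j<0$ and all $k$, then
\[
\hocolim_{\Delta^{op}}\Omega^\infty\Psi_\bullet\longrightarrow
\Omega^\infty\hocolim_{\Delta^{op}}\Psi_\bullet
\]
is a weak equivalence on $H$-fixed points.
\end{enumerate}

We write $\Sp[O]$ for the category of spectra with an $O$-action. Its weak
equivalences are the stable equivalences of underlying spectra. They are
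preserved by $(-)_{hO}$, by (S1) and the skeletal filtration of the bar
construction.

\section{Equivariant functor categories}

In orthogonal calculus, a derivative is a functor on a larger category, whose
additional morphisms supply the structure maps of a spectrum. In this section we
recall the equivariant versions of these categories from
\cite[Chapter 3]{Yav24}.

\subsection{The input functors and the intermediate category}

\begin{definition}
For representations $Y,V,U$, let
\[
\gamma_Y(V,U)=\{(f,x):f\in\LL(V,U),\ x\in Y\otimes f(V)^\perp\},
\]
a $G$-vector bundle over $\LL(V,U)$. Its Thom space $\J_Y(V,U)$ is the space of
morphisms of a category $\J_Y$, with composition
$(g,y)(f,x)=(gf,y+(1\otimes g)x)$. A \emph{$Y$-module} is a functor from $\J_Y$
to pointed $G$-spaces which is enriched in pointed $G$-spaces. We write $\E_Y$
for the category of $Y$-modules and equivariant natural maps. An
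\emph{equivalence} is an objectwise weak equivalence.
\end{definition}

The \emph{input functors} are the objects of $\E=\E_0$, and the $\R$-modules are
the spectra. A $Y$-module $D$ has an underlying input functor, and has structure
maps $S^{YU}\wedge D(V)\to D(V\oplus U)$. The group $O$ acts on $\J_W(V,U)$
through $W$. The \emph{intermediate category} $O\E_W$ consists of the
$W$-modules $D$ with $O$-actions on their values for which the maps
$\J_W(V,U)\wedge D(V)\to D(U)$ are $O$-equivariant. For such $D$, the homotopy
orbits $D_{hO}$ form an input functor.

These categories have the usual projective model structures, in which
equivalences and fibrations are defined objectwise from $G$-spaces
\cite[III.2]{MM02}. In particular, every object has a functorial approximation
by a cell complex. The cells are
\[
\J_Y(A,-)\wedge(G/H\times D^m)_+\ \text{ in }\E_Y,\qquad
\J_W(A,-)\wedge((O\rtimes G)/H\times D^m)_+\ \text{ in }O\E_W,
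\]
with $H\leq G$. A cell complex in $O\E_W$ is also a cell complex in $\E_W$.

We will also use modules with values in spectra. All constructions are applied
to these level by level, and an equivalence of them is an objectwise stable
equivalence.

\subsection{Derivatives}
Let $\Nat$ denote the space of all natural maps, with $G$ acting by conjugation.
The forgetful functor $\E_Y\to\E$ has a right adjoint, the \emph{$Y$-th
derivative}
\[
\partial_YF(V)=\Nat(\J_Y(V,-),F).
\]
We write $\partial=\partial_W$. The module $\partial F$ lies in $O\E_W$, and the
counit $\partial F\to F$ is $O$-invariant. For $D\in O\E_W$, the quotient map
$EO_+\wedge D\to D_{hO}$ has an adjoint
\[
\eta_D\colon EO_+\wedge D\longrightarrow\partial(D_{hO}),
\]
which is a natural map in $O\E_W$.

If $X$ is a line, then the forgetful functor $\E_{Y\oplus X}\to\E_Y$ likewise has
a right adjoint $\ind$, where $\ind D(V)$ is the space of natural maps of
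$Y$-modules $\J_{Y\oplus X}(V,-)\to D$. Composing adjoints gives
$\partial_{Y\oplus X}=\ind\partial_Y$. The next lemma goes back to
\cite[1.2, 2.2]{Wei95}.

\begin{lemma}\label{lem:ind}
There is a natural $G$-homeomorphism
$\ind D(V)\cong\hofibre\bigl(D(V)\to\Omega^{YX}D(V\oplus X)\bigr)$.
\end{lemma}

\begin{proof}
Write a point of $\J_{Y\oplus X}(V,U)$ as $(f,x,tu)$, with
$x\in Y\otimes f(V)^\perp$, $t\in[0,\infty]$, and $u$ a unit vector in
$X\otimes f(V)^\perp$. The pair $(f,u)$ is an isometry $V\oplus X\to U$. These
coordinates identify the $Y$-module $\J_{Y\oplus X}(V,-)$ with the mapping cone
of the composition map $S^{YX}\wedge\J_Y(V\oplus X,-)\to\J_Y(V,-)$. Now map into
$D$ and apply the Yoneda lemma.
\end{proof}

\section{Equivariant polynomial functors}

Weiss defines polynomial functors by a homotopy limit over subspaces. We use the
description by sphere bundles, as in \cite[Chapter 4]{Yav24}. What we need to
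know about this construction is that it is finite, and that it only involves
values on larger representations.

\subsection{Polynomial functors}

\begin{definition}
Let $S\gamma_Y$ be the unit sphere bundle of $\gamma_Y$. For $F\in\E$, put
\[
\tau_YF(V)=\Nat(S\gamma_Y(V,-)_+,F).
\]
The bundle projection induces a map $\rho\colon F\to\tau_YF$. Let $T_YF$ be the
telescope of the maps $\rho\colon\tau_Y^kF\to\tau_Y^{k+1}F$. We call $F$
\emph{strongly $Y$-polynomial} if $\rho\colon F\to\tau_YF$ is an equivalence. We
call $F$ \emph{$(p,q)$-polynomial}, or just \emph{polynomial}, if it is strongly
$(W\oplus X)$-polynomial for both lines $X$.
\end{definition}

A Thom space is the mapping cone of the sphere bundle projection, so
\begin{equation}\label{eq:fibre}
\partial_YF\cong\hofibre(\rho\colon F\to\tau_YF).
\end{equation}
After forgetting $G$-actions, every isometry out of $V$ is isomorphic to an
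inclusion $V\to V\oplus U$. Restricting to these inclusions therefore gives
$G$-homeomorphisms
\begin{equation}\label{eq:shift}
\begin{aligned}
\tau_YF(V)&\cong\Nat\bigl(S(Y\otimes-)_+,F(V\oplus-)\bigr),\\
\partial_YF(V)&\cong\Nat\bigl(S^{Y\otimes-},F(V\oplus-)\bigr).
\end{aligned}
\end{equation}
These formulas express $\tau_Y$ and $\partial_Y$ as internal homs for Day
convolution, as in \cite{Hen23,ABFJ26}. They show that $\tau_W$ takes
$W$-modules to $W$-modules, with $\J_W$ acting in the variable $V$. They also
show that $\partial\tau_WF\cong\tau_W\partial F$, since at $V$ both sides are the
space of maps $S^{WU}\wedge S(WU')_+\to F(V\oplus U\oplus U')$ natural in $U$
and $U'$.

The next lemma uses polar decomposition, as does \cite[Proposition 4.2]{Wei95}.

\begin{lemma}\label{lem:cells}
Let $H\leq G$. As a functor to unpointed $H$-spaces, $S\gamma_Y(V,-)$ is obtained
from the empty functor by attaching finitely many cells
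\[
H/K\times\LL(V\oplus U,-)\times D^m,
\]
where $K\leq H$ and $U$ is $K$-isomorphic to a non-zero $K$-invariant subspace of
$Y$.
\end{lemma}

\begin{proof}
Filter the points $(f,x)$ by the rank $k\geq1$ of $x\colon Y\to f(V)^\perp$. Let
$P_k$ be the space of positive semidefinite $k\times k$ matrices of norm one.
Rescaling to trace one turns it into a convex body, so it is
$O(k)$-homeomorphic to the unit disc in the traceless symmetric matrices. Its
boundary consists of the singular matrices. Consider the natural map
\[
\bigl(\LL(\R^k,Y)\times P_k\bigr)\times_{O(k)}\LL(V\oplus\R^k,-)
\longrightarrow S\gamma_Y(V,-),\qquad
[i,P,(f,g)]\mapsto(f,gPi^*).
\]
By polar decomposition, the points with $P$ invertible map bijectively to the
points of rank $k$. The others map to points of lower rank. All the spaces are
compact Hausdorff, so the $k$-th stage of the filtration is obtained from the
previous one by attaching the source of this map along its boundary part.

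By Illman's theorem, $\LL(\R^k,Y)\times P_k$ is obtained from its boundary by
attaching finitely many cells $(H\times O(k))/\Gamma\times D^m$. Since $O(k)$
acts freely, $\Gamma$ is the graph of a homomorphism $K\to O(k)$ with $K\leq H$.
This makes $\R^k$ a $K$-representation, which embeds in $Y$ because $\Gamma$
fixes a point of $\LL(\R^k,Y)$. Extend it to a representation $U$ of $G$. The
cell then contributes $H/K\times\LL(V\oplus U,-)\times D^m$.
\end{proof}

By the Yoneda lemma, $\tau_YF(V)^H$ is therefore built from a point by finitely
many pullbacks along the fibrations
\begin{equation}\label{eq:cell}
\Map\bigl(D^m,F(V\oplus U)^K\bigr)\longrightarrow
\Map\bigl(S^{m-1},F(V\oplus U)^K\bigr).
\end{equation}
Induction over the cells, together with \eqref{eq:fibre}, (S1) and (S3), gives
the following.

\begin{corollary}\label{cor:finite}
The functors $\tau_Y$, $\partial_Y$ and $T_Y$ preserve equivalences and commute
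up to equivalence with homotopy fibres and sequential homotopy colimits. On
spectrum-valued functors they preserve equivalences and commute up to
equivalence with $\Omega^\infty$ and with all homotopy colimits. \qed
\end{corollary}

\subsection{Local equivalences}

\begin{definition}
A map $f$ in $\E$ is a \emph{local equivalence} if $\Map(f,F)$ is a weak
equivalence for every polynomial functor $F$.
\end{definition}

Local equivalences are closed under composition and homotopy colimits. To find
some, define the \emph{size} of a pair $(V,H)$ to be
\[
|V|_H=\dim(W\otimes V)^H.
\]
Choose a line $X_0\subseteq W$ and put $Z=W\oplus X_0$. Polynomial functors are
strongly $Z$-polynomial. Every non-zero $K$-invariant subspace of $Z$ has an
irreducible summand in common with $W$. Hence, for $Y=Z$, each cell in Lemma
\ref{lem:cells} satisfies
\begin{equation}\label{eq:size}
|V\oplus U|_K>|V|_H.
\end{equation}

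\begin{lemma}\label{lem:large}
Let $f$ be a map in $\E$, and suppose that there is a $k\geq0$ such that $f(V)^H$
is a weak equivalence whenever $|V|_H\geq k$. Then $f$ is a local equivalence.
\end{lemma}

\begin{proof}
By \eqref{eq:cell} and \eqref{eq:size}, the map $\tau_Zf$ satisfies the same
hypothesis with $k-1$ in place of $k$. So $\tau_Z^kf$ is an equivalence. For
polynomial $F$, the composite
\[
\Map(E,F)\xrightarrow{\ \tau_Z^k\ }\Map(\tau_Z^kE,\tau_Z^kF)
\longrightarrow\Map(E,\tau_Z^kF)
\]
is composition with the equivalence $F\to\tau_Z^kF$. It is natural in $E$, so
$\Map(f,F)$ is a retract of the weak equivalence $\Map(\tau_Z^kf,\tau_Z^kF)$.
\end{proof}

\section{Equivariant homogeneous functors}

In the underlying calculus, the top derivative of a polynomial functor is an
$\Omega$-spectrum, and it detects equivalences of homogeneous functors. In this
section we prove the equivariant forms of both statements.

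\subsection{Homogeneous functors}

\begin{definition}
A functor $F\in\E$ is \emph{reduced} if $T_WF$ is objectwise weakly contractible.
It is \emph{$(p,q)$-homogeneous}, or just \emph{homogeneous}, if it is polynomial
and reduced. A $W$-module $D$ is an \emph{$\Omega$-module} if all the maps
$D(V)\to\Omega^{WU}D(V\oplus U)$ are weak equivalences.
\end{definition}

The following is the analogue of \cite[Corollary 5.12]{Wei95}.

\begin{proposition}\label{prop:omega}
If $F$ is polynomial, then $\partial F$ is an $\Omega$-module.
\end{proposition}

\begin{proof}
It suffices to treat the case where $U$ is a line $X$. Let $A$ and $C$ be the
sphere and disc bundles of $\gamma_W(V,-)$, and let $B=S\gamma_{W\oplus X}(V,-)$.
The points of $B$ are triples $(f,x,y)$ with $|x|^2+|y|^2=1$, and $A\subseteq B$
is given by $y=0$. Forgetting $y$ defines a map $B\to C$ under $A$. The
coordinates
\[
(f,x,y)\mapsto\bigl((f,y/|y|),\,x/|y|\bigr),\qquad
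(f,x)\mapsto\bigl(f,\,x/\sqrt{1-|x|^2}\bigr)
\]
on $B\setminus A$ and $C\setminus A$ identify the map $B_+/A_+\to C_+/A_+$ with
the composition map $S^{WX}\wedge\J_W(V\oplus X,-)\to\J_W(V,-)$.

The functor $C$ is a mapping cylinder with end $A$. The functor $B$ is a
fibrewise join, and so a double mapping cylinder with end $A$. Restriction to $A$
is thus a $G$-fibration in both cases, and we have a map of fibre sequences
\[
\begin{array}{ccccc}
\partial F(V)&\longrightarrow&\Nat(C_+,F)&\longrightarrow&\Nat(A_+,F)\\
\big\downarrow&&\big\downarrow&&\big\Vert\\
\Omega^{WX}\partial F(V\oplus X)&\longrightarrow&\Nat(B_+,F)&\longrightarrow&\Nat(A_+,F).
\end{array}
\]
Since $C$ deformation retracts to $\LL(V,-)$, the middle map is equivalent to
$\rho\colon F(V)\to\tau_{W\oplus X}F(V)$, which is a weak equivalence. Hence so is
the map of fibres.
\end{proof}

\subsection{Derivatives detect equivalences}
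A map with contractible homotopy fibre over the basepoint need not be an
equivalence, since the target may have other path components. The second half of
the next proof deals with these. It plays the role of
\cite[Proposition 5.10]{Wei95}.

\begin{proposition}\label{prop:detect}
Let $f\colon E\to F$ be a map of homogeneous functors. If $\partial f$ is an
equivalence, then so is $f$.
\end{proposition}

\begin{proof}
Call a point of $F(V)^H$ \emph{good} if the homotopy fibre of $f(V)^H$ over it is
weakly contractible. We must show that all points are good.

\emph{Step 1: points in the base component are good.} Let $P$ be the homotopy
fibre of $f$. By Corollary \ref{cor:finite}, $\partial P\simeq*$ and
$T_WP\simeq*$. By \eqref{eq:fibre}, the homotopy fibre of
$\tau_W^kP\to\tau_W^{k+1}P$ is $\partial\tau_W^kP\cong\tau_W^k\partial P\simeq*$.
So each composite $P\to\tau_W^kP$ has trivial homotopy fibre, and hence so does
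$P\to T_WP$. As $T_WP\simeq*$, this last fibre is $P$. Thus $P\simeq*$.

Now fix $x\in F(V)^H$. A \emph{descendant} of $x$ is a point
$F(j)(x)\in F(V')^K$, where $K\leq H$ and $j\in\LL(V,V')^K$. Its size is
$|V'|_K$.

\emph{Step 2: all descendants of sufficiently large size are good.} Since $F$ is
reduced, $x$ maps to the base component of $\tau_W^kF(V)^H$ for some $k$. For a
line $X\subseteq W$, the inclusion of $X$ is a $G$-fixed point of $S(WX)$.
Evaluating at this point in \eqref{eq:shift} gives a map
$\tau_WF\to F(-\oplus X)$ under $F$, natural in $F$. Iterating, we see that $x$
maps to the base component of $F(V\oplus X_1\oplus\dots\oplus X_k)^H$ for all
lines $X_1,\dots,X_k\subseteq W$.

Suppose that $j\in\LL(V,V')^K$ and $|V'|_K\geq n(\dim V+k)$. Then
$\dim(W\otimes j(V)^\perp)^K\geq nk$. A one-dimensional $K$-summand of
$j(V)^\perp$ contributes at most $n$ to this dimension, and contributes nothing
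unless it is $K$-isomorphic to a line in $W$. So $j$ factors $K$-equivariantly
through some $V\oplus X_1\oplus\dots\oplus X_k$, and $F(j)(x)$ is good by Step 1.

\emph{Step 3: if all descendants of $x$ of size greater than $|V|_H$ are good,
then $x$ is good.} Both functors are strongly $Z$-polynomial, so we may instead
consider the homotopy fibre of $\tau_Zf(V)^H$ over $\rho(x)$. By \eqref{eq:cell},
it is built from a point by finitely many homotopy pullbacks. For each cell, the
two new spaces involved are the spaces of homotopy lifts through
$f(V\oplus U)^K$ of a map $D^m\to F(V\oplus U)^K$ and of its restriction to
$S^{m-1}$. This map is the restriction of $\rho(x)$ to the cell, so its values
are descendants of $x$. They are good, by \eqref{eq:size}. Hence both spaces of
lifts are weakly contractible, and so is the homotopy fibre.

Step 3 applies to any point, and a descendant of a descendant of $x$ is a
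descendant of $x$. Starting from Step 2, downward induction on size now shows
that all descendants of $x$ are good. One of them is $x$.
\end{proof}

\section{The equivariant classification theorem}

In this section we pass from derivatives to spectra, and from spectra back to
functors. We then compare the result with the functor we started from.

\subsection{The intermediate category and spectra}
Define $\alpha\colon\J_W\to\J_\R$ by $V\mapsto WV$ and
$(f,x)\mapsto(1\otimes f,x)$. Precomposition gives a functor $\alpha^*$ from
spectra to $W$-modules. Its left adjoint $\alpha_!$ is left Kan extension, and
sends $\J_W(A,-)$ to $\J_\R(WA,-)$. This is a Quillen adjunction for the
projective structure on modules and the stable structure on spectra, since
$\alpha^*$ preserves level fibrations and level equivalences. It lifts to an
adjunction between $O\E_W$ and $\Sp[O]$, where $O$ acts on
$\alpha^*\Theta(V)=\Theta(WV)$ diagonally, through $\Theta$ and through $WV$.

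Since $W\neq0$, the representations $WU_k$ exhaust a complete universe. The
spaces $D(U_k)$ of a $W$-module form a $G$-prespectrum indexed on them, and we
write $\pi_*^HD$ for its homotopy groups. By cofinality,
$\pi_*^H\alpha^*\Theta=\pi_*^H\Theta$. We call a map of $W$-modules a
\emph{$\pi_*$-isomorphism} if it induces isomorphisms on all these groups. The
next lemma adapts \cite[Proposition 8.3]{BO13}.

\begin{lemma}\label{lem:alpha}\leavevmode
\begin{enumerate}
\item A $\pi_*$-isomorphism of $\Omega$-modules is an equivalence.
\item If $D$ is a cell complex in $\E_W$, then the unit $D\to\alpha^*\alpha_!D$
is a $\pi_*$-isomorphism. Hence so is the composite
$\iota_D\colon D\to\alpha^*Q\alpha_!D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map is a weak equivalence at each $U_k$ by (S1). Every $V$ embeds in some
$U_k$, and the value of an $\Omega$-module at $V$ is then
$\Omega^{W(U_k-V)}$ of its value at $U_k$.

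(2) Both $\alpha_!$ and $\alpha^*$ preserve colimits and smash products with
spaces. By (S1) and induction over cells, we may take $D=\J_W(A,-)\wedge L$ for a
pointed $G$-CW complex $L$. After smashing with $S^{WA}$, the unit at $U_k$
becomes the map
\[
\LL(A,U_k)_+\wedge S^{WU_k}\wedge L\longrightarrow
\LL(WA,WU_k)_+\wedge S^{WU_k}\wedge L
\]
induced by $f\mapsto1\otimes f$. The space of isometries from a representation
to a complete universe is $G$-contractible \cite[II.1.5]{LMS86}. So in the
colimit over $k$ this map induces the identity of $\pi_*^H\Sigma^\infty L$.
\end{proof}

\begin{definition}
For a polynomial functor $F$, let $D\to\partial F$ be the cell approximation in
$O\E_W$, and put $\Theta_F=\alpha_!D\in\Sp[O]$.
\end{definition}

Thus $\Theta_F$ is the value on $\partial F$ of the left derived functor of
$\alpha_!$. This is the spectrum denoted by $\Theta_F^{p,q}$ in \cite{Yav24}.

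\begin{proposition}\label{prop:stablelocal}
A $\pi_*$-isomorphism of $W$-modules is a local equivalence of the underlying
input functors.
\end{proposition}

\begin{proof}
Let $F$ be polynomial. By Proposition \ref{prop:omega} and Lemma \ref{lem:alpha},
$\partial F\simeq\alpha^*Q\Theta_F$. The forgetful functor and $\partial$ both
preserve equivalences, so they are also adjoint on $\infty$-categories. For a
cell complex $E$ in $\E_W$ we therefore have natural weak equivalences
\[
\Map_{\E}(E,F)\simeq\Map_{\E_W}(E,\partial F)\simeq\Map_{\Sp}(\alpha_!E,Q\Theta_F).
\]
Any map of $W$-modules is equivalent to a map of cell complexes, and $\alpha_!$
takes $\pi_*$-isomorphisms of cell complexes to stable equivalences by Lemma
\ref{lem:alpha}(2).
\end{proof}

\subsection{Functors built from spectra}
For $\Theta\in\Sp[O]$, let $M(V)=S^{WV}\wedge\Theta$. This is an $O$-equivariant
$W$-module with values in spectra, and $F_\Theta=\Omega^\infty(M_{hO})$. The
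calculation of derivatives in the next proof is that of
\cite[Example 5.7]{Wei95}, with the comparison maps written out.

\begin{proposition}\label{prop:models}
For every $\Theta\in\Sp[O]$, the functor $F_\Theta$ is homogeneous, and the map
$\eta_M\colon EO_+\wedge M\to\partial(M_{hO})$ is an equivalence.
\end{proposition}

\begin{proof}
For a representation $Y$, define a spectrum-valued $Y$-module by
\[
N_Y(V)=\bigl(\LL(Y,W)_+\wedge S^{WV}\wedge\Theta\bigr)_{hO},\qquad
(f,x)\cdot(i,v,\theta)=\bigl(i,(1\otimes f)v+(i\otimes1)x,\theta\bigr).
\]
Put $N=N_0=M_{hO}$. The projection $N_Y\to N$ has an adjoint
$\varphi_Y\colon N_Y\to\partial_YN$. We claim that $\varphi_Y$ is an equivalence.
This is clear for $Y=0$. For a line $X$, the map $\varphi_{Y\oplus X}$ is the
composite
\[
N_{Y\oplus X}\xrightarrow{\ \psi\ }\ind N_Y
\xrightarrow{\ \ind\varphi_Y\ }\ind\partial_YN,
\]
where $\psi$ is adjoint to the projection $N_{Y\oplus X}\to N_Y$. By Lemma
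\ref{lem:ind}, $\ind$ preserves equivalences. So it suffices to show that $\psi$
is an equivalence.

Let $\xi$ be the vector bundle over $\LL(Y,W)$ whose fibre at $i$ is
$i(Y)^\perp\otimes X$. Its sphere bundle is $\LL(Y\oplus X,W)$. Hence
$C(V)=(\Th(\xi)\wedge M(V))_{hO}$ is the mapping cone of
$N_{Y\oplus X}(V)\to N_Y(V)$. The isomorphism $YX\oplus\xi\cong WX$ given by
$(x,y)\mapsto(i\otimes1)x+y$ is $O$-equivariant when $O$ acts trivially on $YX$.
It identifies $S^{YX}\wedge C(V)$ with $N_Y(V\oplus X)$. By (S1) and (S2) we
obtain stable equivalences
\[
N_{Y\oplus X}(V)\longrightarrow\hofibre\bigl(N_Y(V)\to C(V)\bigr)
\longrightarrow\hofibre\bigl(N_Y(V)\to\Omega^{YX}N_Y(V\oplus X)\bigr).
\]
Let $u\in\xi_i$ be a unit vector. The composite sends $((i,u),v,\theta)$ to the
point $(i,v,\theta)$ together with the path
\[
t\longmapsto\bigl(x\mapsto(i,\,v+(i\otimes1)x+tu,\,\theta)\bigr),
\qquad t\in[0,\infty].
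\]
By the formula for the action of $\J_{Y\oplus X}$, this is $\psi$, written in the
coordinates of Lemma \ref{lem:ind}. The claim follows.

For $Y=W$ we have $\LL(W,W)=O$, so $N_W\cong EO_+\wedge M$, and $\varphi_W$ is
$\eta_M$. For $Y=W\oplus X$ the space $\LL(Y,W)$ is empty, so
$\partial_{W\oplus X}N\simeq*$. As $N$ takes values in spectra, \eqref{eq:fibre}
shows that $N\to\tau_{W\oplus X}N$ is an equivalence. By Corollary
\ref{cor:finite}, $F_\Theta=\Omega^\infty N$ is polynomial.

It remains to show that $F_\Theta$ is reduced. For any $W$-module $E$, the map
$\rho\colon E\to\tau_WE$ is null-homotopic, by the homotopy
\[
(t,z)\longmapsto\bigl((f,x)\mapsto(f,tx)\cdot z\bigr),\qquad
t\in[0,\infty],\ z\in E(V).
\]
Each $\tau_W^kE$ is again a $W$-module. So all maps in the telescope $T_WE$ are
null-homotopic, and $T_WE\simeq*$. Now $N$ is the homotopy colimit of the bar
construction, whose terms $O^k_+\wedge M$ are $W$-modules. By Corollary
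\ref{cor:finite}, $T_WN\simeq*$ and
$T_WF_\Theta\simeq\Omega^\infty T_WN\simeq*$.
\end{proof}

\subsection{Homotopy orbits and infinite loop spaces}
By (S2), the map $S^{WV}\wedge\Theta\to\sh^{WV}\Theta$ is an equivalence of
$O$-equivariant spectrum-valued $W$-modules. From now on we use the equivalent
model
\[
M(V)=\sh^{WV}\Theta,\qquad F_\Theta=\Omega^\infty(M_{hO}).
\]
The zeroth level of $M$ is $\alpha^*\Theta$, and $\Omega^\infty M=\alpha^*Q\Theta$.
Proposition \ref{prop:models} and Corollary \ref{cor:finite} give natural
equivalences in $O\E_W$
\begin{equation}\label{eq:derivative}
\alpha^*Q\Theta\xleftarrow{\ \simeq\ }\Omega^\infty(EO_+\wedge M)
\xrightarrow{\ \simeq\ }\partial F_\Theta.
\end{equation}

Let $D$ be a cell complex in $O\E_W$ and let $\Theta=\alpha_!D$. The unit,
followed by the inclusion of the zeroth level of a spectrum into its infinite
loop space, defines a map
\[
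\kappa_D\colon D_{hO}\longrightarrow(\alpha^*\Theta)_{hO}\longrightarrow F_\Theta.
\]
Part (1) below takes the place of \cite[Example 6.4]{Wei95} and of its
equivariant version in \cite[Section 6.3]{Yav24}.

\begin{proposition}\label{prop:orbits}\leavevmode
\begin{enumerate}
\item The map $\kappa_D$ is a local equivalence.
\item The map $\partial\kappa_D\circ\eta_D\colon EO_+\wedge D\to\partial F_\Theta$
is a $\pi_*$-isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The functor $\J_W(A,-)$ is trivial on representations of dimension less than
$\dim A$. Hence the cells of $D$ with $\dim A\leq m$ form a subcomplex $D_m$. The
map $\kappa_D$ is the sequential homotopy colimit of the maps $\kappa_{D_m}$, so
we may assume that $D=D_m$.

The values of $D$ and $M$ are levelwise well-pointed, so the realisations of
their bar constructions are homotopy colimits. Thus $\kappa_D$ factors as
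\[
\hocolim_{\Delta^{op}}(O^\bullet_+\wedge D)\longrightarrow
\hocolim_{\Delta^{op}}\Omega^\infty(O^\bullet_+\wedge M)\longrightarrow
\Omega^\infty\hocolim_{\Delta^{op}}(O^\bullet_+\wedge M),
\]
where the simplicial objects are diagrams of functors on $\J_0$. In simplicial
degree $k$, the first map is the map of $W$-modules $\iota_{O^k_+\wedge D}$. It is
a local equivalence by Lemma \ref{lem:alpha}(2) and Proposition
\ref{prop:stablelocal}. Hence the first map is a local equivalence.

For the second map, note that $\Theta$ is built from cells on the spectra
$\J_\R(B,-)\simeq S^{-B}$ with $\dim B\leq nm$. Suspension spectra are
connective and $S^B$ has dimension $\dim B$. So $\pi_j^H(L\wedge\Theta)=0$ for
$j<-nm$ and every pointed $H$-CW complex $L$. As an $H$-space,
$O^k_+\wedge S^{WV}$ is the $|V|_H$-fold suspension of such a complex. Therefore
$\pi_j^H(O^k_+\wedge M(V))=0$ for $j<0$ whenever $|V|_H\geq nm$. For these pairs
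$(V,H)$, the second map is a weak equivalence on $H$-fixed points by (S3). By
Lemma \ref{lem:large}, it is a local equivalence.

(2) By naturality of $\eta$, the map in question is the canonical map
$EO_+\wedge D\to\Omega^\infty(EO_+\wedge M)$ followed by the right-hand
equivalence in \eqref{eq:derivative}. Since $EO$ is $G$-contractible, the former
is equivalent to the $\pi_*$-isomorphism $\iota_D$.
\end{proof}

\subsection{The classification of $(p,q)$-homogeneous functors}
We can now prove Theorems \ref{thm:A} and \ref{thm:B}.

\begin{theorem}\label{thm:main}
Let $(p,q)\neq(0,0)$. The functor $F_\Theta$ is $(p,q)$-homogeneous for every
$\Theta\in\Sp[O]$, and every $(p,q)$-homogeneous functor $F$ is objectwise weakly
equivalent to $F_{\Theta_F}$.
\end{theorem}

\begin{proof}
The first statement is part of Proposition \ref{prop:models}. Let $F$ be
homogeneous, let $c\colon D\to\partial F$ be the cell approximation, and put
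$\Theta=\Theta_F=\alpha_!D$. The composite $D\to\partial F\to F$ is
$O$-invariant, so it induces a map $\varepsilon\colon D_{hO}\to F$. Since $F$ is
polynomial and $\kappa_D$ is a local equivalence, there is a map
\[
h\colon F_\Theta\longrightarrow F\qquad\text{with}\qquad h\kappa_D=\varepsilon
\]
in the homotopy category of $\E$. Applying $\partial$ and composing with $\eta_D$
gives
\[
\partial h\circ(\partial\kappa_D\circ\eta_D)=\partial\varepsilon\circ\eta_D.
\]
The right-hand side is the projection $EO_+\wedge D\to D$ followed by $c$, and so
is an equivalence. The map $\partial\kappa_D\circ\eta_D$ is a
$\pi_*$-isomorphism by Proposition \ref{prop:orbits}(2), and its source and
target are $\Omega$-modules by Proposition \ref{prop:omega}. By Lemma
\ref{lem:alpha}(1), it is an equivalence too. Hence $\partial h$ is an
equivalence. Represent $h$ by a map from a cell approximation of $F_\Theta$. This
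is a map of homogeneous functors, so it is an equivalence by Proposition
\ref{prop:detect}.
\end{proof}

\begin{corollary}\label{cor:equivalence}
The constructions $\Theta\mapsto F_\Theta$ and $F\mapsto\Theta_F$ are inverse
equivalences between the $\infty$-categories of spectra with an $O$-action and of
$(p,q)$-homogeneous functors.
\end{corollary}

\begin{proof}
In the proof above, $\kappa_D$ and $\varepsilon$ are natural in $F$. A space of
natural transformations is a limit of objectwise mapping spaces, and
$\Map(\kappa_D,F')$ is a weak equivalence for every homogeneous $F'$. So
$\varepsilon$ extends along $\kappa_D$ to a natural transformation
$h\colon F_{\Theta_F}\to F$, which we have shown to be an equivalence.

In the other direction, \eqref{eq:derivative} shows that $\Theta_{F_\Theta}$ is
naturally equivalent to $\alpha_!D'$, where $D'\to\alpha^*Q\Theta$ is the cell
approximation. The adjoint map $\alpha_!D'\to Q\Theta$ is a stable equivalence by
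Lemma \ref{lem:alpha}(2). Hence $\Theta_{F_\Theta}\simeq\Theta$, naturally in
$\Theta$.
\end{proof}

\end{document}
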